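\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rk}{rk}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{notation}[defn]{Notation}
\newtheorem{claim}{Claim}[defn]

\begin{document}
\title[Abelian or extraspecial subgroups of bounded index]{Fusion systems on \lowercase{$p$}-groups with an abelian or extraspecial subgroup of bounded index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be odd and let $\FF$ be a saturated fusion system on a $p$-group $S$ with $O_p(\FF)=1$. We prove that, if $S$ has an abelian subgroup of index $p^k$, then $S$ has sectional rank at most $Cpk^3$, where $C$ is an absolute constant. The dependence on $p$ is best possible. We also prove, for every prime, that a normal extraspecial subgroup of index $p^k$ has width at most $(p+2)(k+4)$. For odd $p$, we deduce that the sectional rank of $S$ is bounded in terms of $p$ and the commuting probability of $S$.
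\end{abstract}
\maketitle

\section{Introduction}

Let $\FF$ be a saturated fusion system on a finite $p$-group $S$, and write $\rk(S)$ for the sectional rank of $S$. In this paper we show that, when $S$ is close to being abelian, the condition $O_p(\FF)=1$ forces $\rk(S)$ to be small. We follow \cite{AKO} for the theory of fusion systems.

Many of the known exotic fusion systems at odd primes live on groups which are close to being abelian. The simple systems on groups with an abelian subgroup of index $p$ were classified by Oliver, Craven, Semeraro and Ruiz \cite{Oli14,COS,OR}. Groups with an extraspecial subgroup of index $p$ support the exotic systems of Parker and Stroth \cite{PS}, and were studied by Moragues Moncho in \cite{MMThesis}. He also classified the systems on a Sylow $p$-subgroup of $SU_4(p)$ for $p\geq5$ \cite{MM}, the case $p=3$ being treated in \cite{BFM}. That group has both an extraspecial subgroup of index $p$ and an abelian subgroup of index $p^2$.

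For larger indices there are results on particular families, such as the Sylow subgroups of $SU_4(p^n)$ \cite{vB23}, the groups built from polynomial representations of $SL_2(p^n)$ \cite{CP,GPSvB}, and the groups of class two \cite{vB24}. These leave open a basic question about where exotic systems can arise (compare \cite[Problem III.7.4]{AKO}): once the prime and the index are fixed, can there be examples of arbitrarily large rank? Our main theorem shows that there cannot.

\begin{thm}\label{mainthm}
There is an absolute constant $C$ with the following property. Assume that $p$ is odd and that $S$ has an abelian subgroup of index $p^k$. Then every saturated fusion system $\FF$ on $S$ has a normal elementary abelian subgroup of rank at least $\rk(S)-Cpk^3$. In particular, if $O_p(\FF)=1$ then
\[\rk(S)\leq Cpk^3.\]
\end{thm}

This may be viewed as a stable form of Burnside's Fusion Theorem, which deals with $k=0$. The abelian subgroup need not be normal or weakly closed, and $\FF$ need not be simple. For simple systems with $k=1$ the possible ranks can be read off from \cite{Oli14,COS,OR}; we know of no earlier bound when $k\geq 2$. The examples in those papers show that $|S|$ cannot be bounded.

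The bound cannot be lowered below $(2p-1)k$. Indeed, a Sylow $p$-subgroup of $\Alt(2p^2-p)$ has an abelian subgroup $A$ of index $p$ generated by $2p-1$ disjoint $p$-cycles. A nontrivial strongly closed subgroup contains all the elements of the Sylow subgroup of some cycle type $p^j$. So it contains $A$, and then also an element of type $p^p$ outside $A$. It is therefore not abelian, so the fusion system has no nontrivial normal subgroup. Now take a product of $k$ copies.

For extraspecial subgroups we obtain a bound which is linear in each of $p$ and $k$, at every prime.

\begin{thm}\label{extraspecial}
Let $p$ be any prime and let $\FF$ be a saturated fusion system on $S$. Assume that $Q\trianglelefteq S$ has index $p^k$, that $|Q'|=p$ and that $|Q:Z(Q)|=p^{2n}$. If $n>(p+2)(k+4)$ then $Q'\trianglelefteq\FF$.
\end{thm}

The systems of \cite{PS} have $O_p(\FF)=1$, $k=1$ and $n=(p-3)/2$, so here too the linear growth in $p$ is necessary. The two arguments combine to treat all groups that are close to being abelian. Recall that the \emph{commuting probability} of $S$ is the proportion of pairs of elements of $S$ which commute.

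\begin{thm}\label{commuting}
Assume that $p$ is odd and that $\FF$ is a saturated fusion system on $S$ with $O_p(\FF)=1$. If the commuting probability of $S$ is at least $\varepsilon>0$, then $\rk(S)$ is bounded by a function of $p$ and $\varepsilon$.
\end{thm}

\begin{cor}\label{finite}
Fix $p$, $k$ and $c$. Up to isomorphism, there are only finitely many saturated fusion systems $\FF$ with $O_p(\FF)=1$, exotic or not, on $p$-groups $S$ such that
\begin{enumerate}
\item $S$ has a normal extraspecial subgroup of index $p^k$; or
\item $p$ is odd, and $S$ has class at most $c$ and an abelian subgroup of index $p^k$.
\end{enumerate}
\end{cor}

These results reduce the classification problems above, for every fixed prime and index, to problems in bounded rank. We do not carry out those classifications. We also do not know whether $k^3$ can be replaced by $k$ in Theorem \ref{mainthm}, and our proof of that theorem does not cover $p=2$.

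To prove Theorem \ref{mainthm}, we work with $B=Z(J(S))$. We first show that every element of order $p$ which is $\FF$-conjugate into $B$ has a commutator of small rank on $B$. Restrictions of this type were found for $k=1$ in \cite{Oli14,COS}, and for weakly closed abelian subgroups by Oliver \cite{Oli24}. We then show that the normal closure of these elements in $\Aut_\FF(B)$ centralizes most of $\Omega_1(B)$. Here we follow the method of Hall, Liebeck and Seitz \cite{HLS} and of Guralnick and Saxl \cite{GS}, which bounds the dimension of a module by generating a simple group with few conjugates. The last step is a criterion for a subgroup of $B$ to be normal in $\FF$. It ends with a trace argument due to Glauberman \cite{Gla} (see also \cite{GL}).

Theorem \ref{mainthm} relies on the Classification of Finite Simple Groups, which enters only in Section \ref{sec:modules}. Theorem \ref{extraspecial} does not use it.

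Section \ref{sec:background} collects the background we need. In Section \ref{sec:modules} we study linear groups generated by elements with small commutator spaces. In Section \ref{sec:structure} we describe $B$ and a second weakly closed subgroup $K$ of $S$ alongside $J(S)$, and in Section \ref{sec:normal} we prove Theorem \ref{mainthm}. The remaining results are proved in Section \ref{sec:extraspecial}. Maps are written on the right.

\section{Preliminaries}\label{sec:background}

Throughout, $\FF$ is a saturated fusion system on $S$. A subgroup $P\leq S$ is \emph{weakly closed} if $P^\FF=\{P\}$, and \emph{strongly closed} if it contains all the $\FF$-conjugates of its elements. Normal subgroups of $S$ are fully $\FF$-normalized.

\begin{lemma}[{\cite[Lemma I.2.6, Proposition I.4.5, Corollary I.4.7]{AKO}}]\label{basic}\leavevmode
\begin{enumerate}
\item If $P^*$ is fully $\FF$-normalized, then $\Aut_S(P^*)\in\Syl_p(\Aut_\FF(P^*))$, and every isomorphism $P\to P^*$ in $\FF$ extends to a morphism in $\FF$ defined on $PC_S(P)$.
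\item A weakly closed subgroup which lies in every $\FF$-essential subgroup is normal in $\FF$.
\item A strongly closed abelian subgroup is normal in $\FF$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{control}
Let $K\leq S$ be weakly closed and let $P\leq Z(K)$. Then every fully $\FF$-normalized member of $P^\FF$ lies in $Z(K)$, and every $\phi\in\Hom_\FF(P,Z(K))$ extends to an element of $\Aut_\FF(K)$.
\end{lemma}

\begin{proof}
Let $P^*\in P^\FF$ be fully $\FF$-normalized and let $\psi:P\phi\to P^*$ be an isomorphism in $\FF$. By Lemma \ref{basic}~(1), both $\psi$ and $\phi\psi$ extend to $K$. The extensions are automorphisms of $K$, as $K$ is weakly closed. Both statements follow.
\end{proof}

For a $p$-group $P$, let $d(P)$ be the largest order of an abelian subgroup, let $\cA(P)$ be the set of abelian subgroups of that order, and let $J(P)=\langle\cA(P)\rangle$. We need the following form of Thompson's Replacement Theorem.

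\begin{lemma}\label{replacement}
Let $M$ be an abelian normal subgroup of a $p$-group $N$, and suppose that some member of $\cA(N)$ does not centralize $M$. Then there is $Y\in\cA(N)$ with $[M,Y]\neq1$ and $[M,Y,Y]=1$.
\end{lemma}

\begin{proof}
Choose $Y\in\cA(N)$ with $[M,Y]\neq1$ and $|Y\cap M|$ maximal. Suppose that $Y$ does not centralize $D=[v,Y]$ for some $v\in M$. By \cite[Theorem 8.2.4]{Gor}, $Y^*=DC_Y(D)\in\cA(N)$. As $Y^*\cap M=D(Y\cap M)>Y\cap M$, the group $Y^*$ centralizes $M$, and so contains it. Hence $M=[M,Y]C_M(Y)$. This gives $[M,Y]=[M,Y,Y]$, so $[M,Y]=1$, a contradiction.
\end{proof}

We write modules additively. The \emph{degree} of an element $x$ on a module $M$ is
\[\deg_M(x)=\dim[M,x]=\dim M/C_M(x).\]
It does not increase on passing to a power of $x$ or to an $x$-invariant section of $M$. If $x$ acts on an abelian $p$-group $A$ and $x^p=1$, then the Jordan blocks of $x$ on $\Omega_1(A)$ have size at most $p$, so
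\begin{equation}\label{blocks}
\rk(A)\leq p\cdot\rk(C_A(x)).
\end{equation}
For a $GF(p)G$-module $M$, the space of cocycles satisfies
\begin{equation}\label{cocycles}
\dim Z^1(G,M)=\dim M/C_M(G)+\dim H^1(G,M).
\end{equation}
If $|G|_p=p^k$ then $\dim H^1(G,M)\leq k\dim M$. This is because restriction to a Sylow $p$-subgroup is injective, and that subgroup is generated by $k$ elements.

We finish with the consequences of the Classification that we will use, besides the fact that finite simple groups are $2$-generated.

\begin{thm}\label{cfsg}
There are absolute constants $a$, $n_0$ and $\eta>0$ such that the following hold for every nonabelian finite simple group $L$.
\begin{enumerate}
\item \cite{GS} If $L$ is of Lie type and untwisted rank $r$, and $x\in\Aut(L)$ has prime order, then $L$ lies in a subgroup generated by at most $ar$ conjugates of $x$ under $L$.
\item \cite[Theorem 1.1]{LS01} If $1\neq x\in L$, then every element of $L$ is a product of at most $a\log|L|/\log|x^L|$ conjugates of $x$.
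\item \cite[Lemma 3.4]{LS99} Suppose that $L$ is a classical group over $GF(q)$ whose natural module has dimension $n\geq n_0$. Let $x\in L$ have prime order, and let $s$ be the codimension of the largest eigenspace of a preimage of $x$ over the algebraic closure. Then $|x^L|\geq q^{\eta ns}$.
\item \cite{LP} If $L$ is of Lie type and untwisted rank $r$ over $GF(q)$, then $L$ has at most $(6q)^r$ conjugacy classes.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem A]{AG}}]\label{H1}
If $G$ is a finite group and $M$ is a faithful irreducible $GF(p)G$-module, then $\dim H^1(G,M)<\dim M$.
\end{thm}

\section{Groups generated by elements of small degree}\label{sec:modules}

In this section $p$ is odd and $k\geq1$. The letters $c_1,c_2,c_3$ denote absolute constants, and the implied constants in $O(\cdot)$ are also absolute. Our goal is the following result.

\begin{prop}\label{closure}
Let $G$ be a finite group with $|G|_p\leq p^k$ and let $V$ be a finite $GF(p)G$-module. If $G$ is generated by elements of order $p$ and of degree at most $d$ on $V$, then $\dim V/C_V(G)\leq c_3k^2d$.
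\end{prop}

We begin with simple groups. It matters that the next bound does not depend on $p$.

\begin{lemma}\label{simplegen}
Let $L$ be a nonabelian simple group with $|L|_p\leq p^k$, and let $x\in\Aut(L)$ have order $p$. Then $L$ lies in a subgroup generated by at most $c_1k$ conjugates of $x$ under $L$.
\end{lemma}

\begin{proof}
We may ignore finitely many groups and, by Theorem \ref{cfsg}~(1), the groups of Lie type of bounded rank. So $L$ is $\Alt(n)$ or a classical group of dimension $n$, with $n$ large. As $L$ is $2$-generated, Theorem \ref{cfsg}~(2) shows that $2a\log|L|/\log|y^L|$ conjugates of any $y\in L\setminus\{1\}$ suffice to generate $L$.

If $L=\Alt(n)$ then $\lfloor n/p\rfloor\leq k$, so $n\leq2pk$. The element $x$ lies in $L$ and moves $s\geq p$ points. For $n$ large,
\[|x^L|\geq\frac{n(n-1)\cdots(n-s+1)}{2p^{s/p}(s/p)!}\geq\frac{(n/3)^s}{2n^{s/3}}\geq n^{s/2}.\]
Hence $\log|L|/\log|x^L|\leq 2n/s\leq4k$.

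Now let $L$ be classical over $GF(q)$. As $p$ is odd and $n$ is large, $x$ is either inner-diagonal or a field automorphism \cite[Theorem 2.5.1, Proposition 4.9.1]{GLS3}. In the second case $C_L(x)$ is defined over $GF(q^{1/p})$, so there are $|L:C_L(x)|\geq|L|^{3/5}$ commutators $[x,g]$ with $g\in L$. By Theorem \ref{cfsg}~(4), $L$ has at most $|L|^{1/10}$ conjugacy classes. So some commutator $y=x^{-1}x^g$ has $|y^L|\geq|L|^{1/2}$, and $8a$ conjugates of $x$ suffice.

Assume that $x$ is inner-diagonal. If $p\mid q$ then $n=O(k)$ and Theorem \ref{cfsg}~(1) applies. Otherwise, let $e$ be the order of $q$ modulo $p$. By the order formulae, $|L|_p$ is divisible by the $p$-part of $\prod_{2\leq i\leq n/2-1}(q^{2i}-1)$. Since $p$ divides $q^{2i}-1$ whenever $e\mid i$, we have $n=O(ek)$. If $e\leq4$ then Theorem \ref{cfsg}~(1) applies again.

If $e>4$ then $p\nmid q^2-1$, so $x\in L$ and $x$ has a preimage of order $p$. A primitive $p$-th root of unity has at least $e/2$ conjugates over $GF(q^2)$, so this preimage has at least $e/2$ distinct eigenvalues. Thus $s\geq e/2-1\geq e/4$ in Theorem \ref{cfsg}~(3). As $|L|\leq q^{n^2}$, we obtain $\log|L|/\log|x^L|\leq4n/(\eta e)=O(k)$.
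\end{proof}

We may assume that $c_1\geq4$.

\begin{lemma}\label{componentgen}
Let $G$ be a finite group with $|G|_p\leq p^k$, let $L$ be a component of $G$, and let $x\in G$ have order $p$ with $[L,x]\neq1$. Then $L$ lies in a subgroup generated by at most $c_1k$ conjugates of $x$.
\end{lemma}

\begin{proof}
If $x$ normalizes $L$, then it acts nontrivially on $L/Z(L)$. By Lemma \ref{simplegen}, at most $c_1k$ conjugates of $x$ generate a subgroup $H\leq L\langle x\rangle$ which induces all the inner automorphisms of $L/Z(L)$. Then $H'Z(L)=L$, so $H'=L$.

Otherwise, as $p$ is odd, $L^{x^{-1}}$, $L$ and $L^x$ are distinct components, and so commute. Write $L=\langle g,h\rangle$. The group $\langle x,x^g,x^h\rangle$ contains $H_1=\langle g^{-1}g^x,h^{-1}h^x\rangle$, which satisfies $H_1L^x=LL^x=LH_1$. It therefore contains $[H_1,H_1^{x^{-1}}]=[L,L]=L$.
\end{proof}

\begin{lemma}\label{irreducible}
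Let $G$ be a finite group with $|G|_p\leq p^k$, generated by the conjugates of elements $x_1,\dots,x_t$ of order $p$. If $M$ is a nontrivial irreducible $GF(p)G$-module, then
$\dim M\leq c_2k\max_i\deg_M(x_i)$, where $c_2=2c_1$.
\end{lemma}

\begin{proof}
Over the algebraic closure, $M$ is a direct sum of Galois conjugate irreducible modules, and each $x_i$ has the same degree on all of them. So we may replace $M$ by one of these, and $G$ by its image in $GL(M)$. Then $O_p(G)=1$ and $G$ is nonabelian. A noncentral normal subgroup of $G$, or of a quotient of $G$, is not centralized by all the $x_i$.

Suppose first that $M$ is imprimitive. Write $M=M_1\oplus\dots\oplus M_m$ with $m>1$, where $G$ induces a primitive group $\overline G$ on the summands. Let $s$ be the largest number of summands moved by one of the $x_i$, and let $N$ be a minimal normal subgroup of $\overline G$. Then $N$ is transitive.

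If $N$ is abelian, then it is regular and self-centralizing. So some $\overline x_i$, or some commutator $[g,\overline x_i]$ with $g\in N$, is a nontrivial element of $N$, and $m\leq2s$. If $N$ is nonabelian, then by Lemma \ref{componentgen} a simple factor $L$ of $N$ lies in a subgroup generated by at most $c_1k$ conjugates of some $\overline x_i$. As $L\trianglelefteq N$, it has no fixed points, so $m\leq c_1ks$. An element of order $p$ which moves $s$ summands has degree at least $\frac12s\dim M_1$, and the result follows in both cases.

Now suppose that $M$ is primitive. Then normal subgroups of $G$ act homogeneously, and abelian normal subgroups act as scalars. Assume that $G$ has a component. By Lemma \ref{componentgen}, some component $L$ lies in a subgroup generated by at most $c_1k$ conjugates of some $x_i$. As $L\trianglelefteq E(G)$ and $E(G)$ acts homogeneously and faithfully, $C_M(L)=0$. Hence $\dim M\leq c_1k\deg_M(x_i)$.

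If $G$ has no components, then $F(G)=F^*(G)$ is not central. Let $N\leq F(G)$ be a minimal noncentral normal subgroup of $G$. It is a nonabelian $p'$-group, and $N'$ and $Z(N)$ consist of scalars. Some $x_i$ does not centralize $N$, so by coprime action there is $g\in N$ with $y=[g,x_i]\notin Z(N)$. Then $y$ is conjugate in $N$ to $\zeta y$ for a scalar $\zeta\neq1$, so $\dim C_M(y)\leq\frac12\dim M$. Hence $\dim M\leq2\deg_M(y)\leq4\deg_M(x_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closure}]
Let $D$ be the set of elements of $G$ of order $p$ and degree at most $d$ on $V$, and let $P\in\Syl_p(G)$. Choose $x_1,\dots,x_t\in D\cap P$ which generate $\langle D\cap P\rangle$, with $t\leq k$. Their conjugates generate $G$. The degrees of $x_i$ on the composition factors of $V$ add up to at most $d$. So, by Lemma \ref{irreducible}, the dimensions of the nontrivial composition factors add up to at most $c_2k^2d$.

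Let $H=O^p(G)$. As $G/H$ is a $p$-group, it is generated by the images of the $x_i$. Hence
\[\dim V/C_V(G)\leq kd+\dim V/C_V(H)\leq kd+\dim Z^1(H,V)\leq kd+\sum_M\dim Z^1(H,M),\]
where $M$ runs over the $H$-composition factors of $V$, counted with multiplicity. Trivial factors contribute nothing, since $H=O^p(H)$. For nontrivial $M$, put $h(M)=\dim\Hom_H(C_H(M),M)$. By \eqref{cocycles}, the inflation-restriction sequence and Theorem \ref{H1},
\[\dim Z^1(H,M)\leq2\dim M+h(M).\]
Now $h(M)$ is at most the total dimension of the factors isomorphic to $M$ in a chief series of $H$. So the sum of $h(M)$ over the isomorphism types of $M$ is at most $k$.

It remains to bound the multiplicity of a nontrivial factor $M$. It is a constituent of a nontrivial $G$-composition factor $\widetilde M$, and $O_p(G/C_G(\widetilde M))=1$. By the Baer--Suzuki Theorem, some two elements of $D$ generate a subgroup containing a $p'$-element $y$ which is nontrivial on $\widetilde M$. Then $y\in H$ and $\deg_V(y)\leq2d$. By Clifford's Theorem, a $G$-conjugate of $y$ is nontrivial on $M$. So $M$ has multiplicity at most $2d$, and $\dim V/C_V(G)\leq kd+2c_2k^2d+2kd$.
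\end{proof}

\section{Structure of \texorpdfstring{$S$}{S}}\label{sec:structure}

In this section and the next, $p$ is odd and $S$ has an abelian subgroup of index $p^k$, where $k\geq1$.

\begin{notation}\leavevmode
\begin{itemize}
\item $J=J(S)$, $B=Z(J)$, $V=\Omega_1(B)$ and $W=\Aut_\FF(B)$.
\item $\KK$ is the set of elements of $S$ which are $\FF$-conjugate to an element of $V$, or which lie in an abelian subgroup of $S$ of order at least $|B|$.
\item $K=\langle\KK\rangle$.
\end{itemize}
\end{notation}

The subgroups $J$ and $K$ are weakly closed, because a morphism defined on either of them permutes its given generators. Also $B\leq J\leq K$. By Lemma \ref{control}, every morphism of $\FF$ between subgroups of $B$ is the restriction of an element of $W$.

The first lemma is a measuring argument in the style of \cite{CD}.

\begin{lemma}\label{indexB}
We have $|S:B|\leq p^{2k}$ and $|W|_p\leq p^k$.
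\end{lemma}

\begin{proof}
Write $\cA(S)=\{A_1,\dots,A_r\}$, $J_i=\langle A_1,\dots,A_i\rangle$ and $B_i=A_1\cap\dots\cap A_i$. Then $J_r=J$ and $B_r=B$. The group $B_i(A_{i+1}\cap J_i)$ is abelian, so its order is at most $|A_{i+1}|$. Hence
\[|B_i:B_{i+1}|\leq|A_{i+1}:A_{i+1}\cap J_i|\leq|J_{i+1}:J_i|.\]
Multiplying these inequalities gives $|A_1:B|\leq|J:A_1|$, so $|S:B|\leq|S:A_1|^2\leq p^{2k}$. Finally, $|W|_p=|\Aut_S(B)|\leq|S:J|\leq p^k$.
\end{proof}

\begin{lemma}\label{smalldegree}
If $x\in\KK$ then $\rk([B,x])\leq3pk$.
\end{lemma}

\begin{proof}
If $x$ lies in an abelian subgroup $A$ with $|A|\geq|B|$, then
\[|[B,x]|=|B:C_B(x)|\leq|S:A|\leq p^{2k}.\]
So assume that $x\notin B$ is $\FF$-conjugate to an element of $V$. By Lemmas \ref{basic}~(1) and \ref{control}, there is $\phi\in\Hom_\FF(C_S(x),S)$ with $x\phi\in V$. Put
\[B_0=\{b\in C_B(x)\mid b\phi\in B\},\qquad I=[B,x]\cap B_0,\qquad R=\langle x\rangle B_0.\]
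By Lemma \ref{indexB}, $|C_B(x):B_0|\leq p^{2k}$.

The map $b\mapsto[x,b]$ is a homomorphism from $B$ onto $[B,x]$, with kernel $C_B(x)$. The preimage of $I$ centralizes $B_0$ and normalizes $R$, and it induces on $R$ a group of order $|I|$. On the other hand $R\phi\leq B$, so $\Aut_\FF(R)\cong\Aut_\FF(R\phi)$ is a section of $W$. Therefore $|I|\leq p^k$, and $|[B,x]\cap C_B(x)|\leq p^{3k}$. Now apply \eqref{blocks} to $[B,x]$.
\end{proof}

\begin{lemma}\label{derivedK}
We have $\rk(K')\leq7pk^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{indexB}, $K$ is generated by $B$ and at most $2k$ elements $x_i$ of $\KK$. As $B$ is abelian, $[B,K]$ is the product of the groups $[B,x_i]$. So it has rank at most $6pk^2$, by Lemma \ref{smalldegree}. The center of $K/[B,K]$ has index at most $p^{2k}$. A $p$-group whose center has index $p^r$ has derived subgroup of order at most $p^{r(r-1)/2}$ \cite{Wie}. Thus $\rk(K')\leq6pk^2+2k^2\leq7pk^2$.
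\end{proof}

\section{Normal subgroups of \texorpdfstring{$\FF$}{F}}\label{sec:normal}

We keep the assumptions and notation of Section \ref{sec:structure}. We will show that $V$ has a large subgroup of the following kind, and that every such subgroup is normal in $\FF$.

\begin{defn}
A $W$-invariant subgroup $U\leq V$ is \emph{rigid} if
\begin{itemize}
\item[(R1)] no element of order $p$ in $\Aut_\FF(U)$ has degree at most $3pk$ on $U$; and
\item[(R2)] no nontrivial $w\in\Aut_\FF(U)$ satisfies $[U,w]\leq K'$.
\end{itemize}
\end{defn}

If $U\leq V$ is $W$-invariant, then $U\trianglelefteq S$ and $\Aut_\FF(U)$ is the image of $W$ in $\Aut(U)$. Suppose that (R1) also holds. Taking powers, we see that no nontrivial $p$-element of $\Aut_\FF(U)$ has degree at most $3pk$. So Lemma \ref{smalldegree} gives
\begin{equation}\label{central}
U\leq Z(K).
\end{equation}

\begin{prop}\label{existence}
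There is a rigid subgroup $U$ with $\dim V/U\leq(3c_3+14)pk^3$.
\end{prop}

\begin{proof}
Set $U_0=V$. Given a $W$-invariant subgroup $U_i$, let $T_i=U_i\cap K'$. If $U_i$ is not rigid, we define a nontrivial normal subgroup $G_i$ of $\Aut_\FF(U_i)$ as follows.
\begin{enumerate}
\item If (R1) fails, $G_i$ is generated by the elements of order $p$ and degree at most $3pk$.
\item If (R1) holds, $G_i=\{w\in\Aut_\FF(U_i)\mid[U_i,w]\leq T_i\}$. By \eqref{central} and Lemma \ref{control}, the elements of $\Aut_\FF(U_i)$ extend to $K$, and so normalize $T_i$. Hence $G_i$ is normal.
\end{enumerate}
Put $U_{i+1}=C_{U_i}(G_i)$, a proper $W$-invariant subgroup of $U_i$. The process ends with a rigid subgroup $U$. Write $|G_i|_p=p^{k_i}$. As $\Aut_\FF(U_{i+1})$ is a quotient of $\Aut_\FF(U_i)/G_i$, Lemma \ref{indexB} gives $\sum k_i\leq k$.

In case (1), Proposition \ref{closure} gives $\dim U_i/U_{i+1}\leq c_3k_i^2\cdot3pk$. These steps contribute at most $3c_3pk^3$ to $\dim V/U$.

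In case (2), sending $u$ to the cocycle $w\mapsto[u,w]$ embeds $U_i/U_{i+1}$ in $Z^1(G_i,T_i)$. Since $C_{T_i}(G_i)=T_{i+1}$, \eqref{cocycles} gives
\[\dim U_i/U_{i+1}\leq\dim T_i/T_{i+1}+k_i\dim T_i.\]
By Lemma \ref{derivedK}, these steps contribute at most $(1+k)\dim T_0\leq14pk^3$.
\end{proof}

\begin{prop}\label{criterion}
Every rigid subgroup is normal in $\FF$.
\end{prop}

\begin{proof}
Let $U$ be rigid. By a \emph{conjugate} we mean a member of $U^\FF$. Every conjugate lies in $K$, and so commutes with $U$ by \eqref{central}. The main task is to prove that $U$ is weakly closed, so assume that it is not.

Call $R\leq S$ \emph{admissible} if $Z(R)$ contains two distinct conjugates. For example, $UU_1$ is admissible for any conjugate $U_1\neq U$. For admissible $R$, let $M(R)$ be the subgroup generated by the conjugates contained in $Z(R)$. It is an elementary abelian subgroup of $K$, and $M(R)\psi=M(R\psi)$ for all $\psi\in\Hom_\FF(R,S)$. In particular, $N_S(R)$ normalizes $M(R)$. We choose an admissible subgroup $R$ as follows.
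\begin{itemize}
\item[(a)] If every admissible subgroup $P$ has $d(P)<|B|$, choose $R$ of maximal order.
\item[(b)] Otherwise, choose an admissible $P$ with $d(P)$ maximal and, subject to this, with $|J(P)|$ maximal. Put $R=J(P)$. It is admissible, as $Z(P)\leq Z(J(P))$.
\end{itemize}

\begin{claim}\label{quadratic}
Let $R_1\in R^\FF$ with $U\leq Z(R_1)$, and put $M_1=M(R_1)$. There is an abelian subgroup $Y\leq N_K(R_1)$ such that $[M_1,Y,Y]=1$, every element of $Y$ has degree at most $2k$ on $M_1$, and $U$ is the only conjugate in $M_1$ which is centralized by $Y$.
\end{claim}

\begin{proof}[Proof of claim]
By \eqref{central}, every subgroup of $K$ centralizes $U$.

In case (a) we have $B\nleq R_1$, so $Y=N_B(R_1)\nleq R_1$. As $B$ is abelian and normal in $S$, $[M_1,Y,Y]=1$. Also $Y$ centralizes $M_1\cap B$, which has index at most $p^{2k}$ in $M_1$. If $Y$ centralized a second conjugate in $M_1$, then $R_1Y$ would be admissible and larger than $R$.

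In case (b) we have $R_1=J(R_1)$ and $d(R_1)\geq|B|$. By Lemma \ref{control}, $U$ is the only conjugate in $B=Z(J)$, so $R_1\neq J$. Let $N=N_S(R_1)$. If $J(N)\leq R_1$, then $J(N)=R_1$, so $N_S(N)=N$. This gives $N=S$ and $R_1=J$, which is not the case. So some member of $\cA(N)$ is not contained in $R_1$.

Let $A$ be any such member. Then $|A|\geq d(R_1)\geq|B|$, so $A\leq K$. Suppose that $A$ centralizes a second conjugate in $M_1$. Then $R_1A$ is admissible, and either $d(R_1A)>d(R_1)$ or $J(R_1A)=R_1A>R_1$. This contradicts the choice of $R$. So $U$ is the only conjugate in $M_1$ centralized by $A$, and in particular $[M_1,A]\neq1$.

By Lemma \ref{replacement}, there is $Y\in\cA(N)$ with $[M_1,Y]\neq1=[M_1,Y,Y]$. Then $Y\nleq R_1$, so the previous paragraph applies to $Y$. Finally, $|M_1:M_1\cap Y|\leq|S:Y|\leq p^{2k}$.
\end{proof}

As $U$ is fully $\FF$-normalized, for each conjugate $U_1\leq Z(R)$ there is $\psi\in\Hom_\FF(R,S)$ with $U_1\psi=U$. So we may assume that $U\leq Z(R)$. Put $M=M(R)$, let $Y$ be given by Claim \ref{quadratic} for $R$, and let $X=\Aut_Y(M)$. By (R1),
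\begin{equation}\label{normcent}
\text{a $p$-element of $\Aut_\FF(M)$ of degree at most $2k$ which normalizes $U$ centralizes $U$.}
\end{equation}

Choose a conjugate $U_1\neq U$ in $M$, and $\psi$ as above. We apply Claim \ref{quadratic} to $R\psi$ and transport the result back along $\psi$. This gives a $p$-subgroup of $\Aut_\FF(M)$ whose elements have degree at most $2k$, and which centralizes no conjugate in $M$ other than $U_1$. By \eqref{normcent}, it does not normalize $U$.

We may therefore choose $L\leq\Aut_\FF(M)$ minimal subject to containing $X$ and not normalizing $U$. Let $L_0=N_L(U)$. If $g\in L$ and $X^g\leq L_0$, then $X^g$ centralizes $U$ by \eqref{normcent}. So $X$ centralizes $Ug^{-1}$, which forces $Ug^{-1}=U$. Thus, for $g\in L$,
\begin{equation}\label{TI}
X^g\leq L_0\quad\text{if and only if}\quad g\in L_0.
\end{equation}
We now write $M$ additively.

\begin{claim}\label{centralizes}
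$L_0$ centralizes $U$.
\end{claim}

\begin{proof}[Proof of claim]
Let $g\in L\setminus L_0$. By \eqref{TI} and the minimality of $L$, we have $L=\langle X,X^g\rangle$. Hence $[M,L]=[M,X]+[M,X]g$. Let $u\in U\cap[M,L]$, and write $u=v_1+v_2$ with $v_1\in[M,X]$ and $v_2\in[M,X]g$. As $X$ centralizes $u$ and $v_1$, it centralizes $v_2$. So does $X^g$, since it acts quadratically. Therefore $L$ centralizes $v_2$, and $v_2=v_2g^{-1}\in[M,X]$. This shows that
\[[U,L_0]\leq U\cap[M,L]\leq[M,X]=[M,Y]\leq K'.\]
The claim now follows from (R2).
\end{proof}

Let $u\in U$. By Claim \ref{centralizes}, the element $\sum ug$, where $g$ runs over representatives of the cosets $L_0g$ in $L$, is well defined and is fixed by $L$. We split the sum into $X$-orbits of cosets. By \eqref{TI}, the only coset fixed by $X$ is $L_0$, and it contributes $u$.

Let $L_0g$ be another coset, let $X_0<X$ be its stabilizer, and put $v=ug$. Then $X_0$ fixes $v$. As $X$ is abelian and acts quadratically, $x\mapsto[v,x]$ induces a homomorphism from $X/X_0$ to $M$. The values of a homomorphism on a group of odd order add up to zero, as we see by pairing each element with its inverse. So this orbit contributes
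\[\sum_{x\in X/X_0}vx=|X:X_0|\,v+\sum_{x\in X/X_0}[v,x]=0.\]
Hence $u$ is fixed by $L$. Thus $L$ centralizes $U$, contrary to the choice of $L$. We conclude that $U$ is weakly closed.

Finally, let $E$ be $\FF$-essential, and let $E_0$ be generated by the images of $U\cap E$ under $\Aut_\FF(E)$. Then $E_0\leq K$, so $N_U(E)$ centralizes $E_0$. It also centralizes $E/E_0$, since $[E,N_U(E)]\leq U\cap E$. The elements of $\Aut_\FF(E)$ which centralize both $E_0$ and $E/E_0$ form a normal $p$-subgroup, so they lie in $O_p(\Aut_\FF(E))=\Inn(E)$. Hence $N_U(E)\leq EC_S(E)=E$, and so $U\leq E$. By Lemma \ref{basic}~(2), $U\trianglelefteq\FF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $k=0$ then $\Omega_1(S)\trianglelefteq\FF$, by Lemma \ref{basic}~(3). If $k\geq1$ then $\rk(S)\leq\rk(B)+\rk(S/B)\leq\dim V+2k$. The theorem now follows from Propositions \ref{existence} and \ref{criterion}, with $C=3c_3+15$.
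\end{proof}

\section{Subgroups with small derived subgroup}\label{sec:extraspecial}

In this section $p$ is any prime. We assume that $Q\trianglelefteq S$ satisfies $|S:Q|\leq p^k$, $Q'\leq Z(Q)$ and $|Q'|\leq p^m$, where $m\geq1$.

\begin{notation}\leavevmode
\begin{itemize}
\item $t=3$ if $m=1$, and $t=(m+1)p^m$ otherwise.
\item $\Delta=m+mp(k+2m+t-1)$.
\item For $H\leq S$ and $j\geq0$, $Y_j(H)$ is the intersection of the derived subgroups of all the subgroups of index at most $p^j$ in $H$.
\end{itemize}
\end{notation}

The groups $Y_j(H)$ decrease as $j$ increases, and $Y_j(S)\leq Q'$ for $j\geq k$. Intersecting subgroups of $S$ with $H$ shows that $Y_j(H)\leq Y_j(S)$.

We first show that an element with a small centralizer in $Q$ has a well-placed $Q$-conjugate which commutes with it.

\begin{lemma}\label{commutator}
Let $x\in S$ have order $p$, with $|Q:C_Q(x)Z(Q)|>p^\Delta$. Let $D\leq P\leq C_Q(x)$ with $|C_Q(x):P|\leq p^k$ and $|D|\leq p^m$. Then $[x,g]\in P\setminus D$ for some $g\in Q$.
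\end{lemma}

\begin{proof}
The map $\theta:g\mapsto[x,g]Q'$ is a homomorphism from $Q$ to $Q/Q'$. Its kernel $Q_1$ is the preimage of $C_{Q/Q'}(x)$, and $|Q_1:C_Q(x)|\leq p^m$. Let $I=\Omega_1(C_{Q\theta}(x))$ and $b=\dim I$. By \eqref{blocks}, $Q/Q_1\cong Q\theta$ has rank at most $pb$. As $Q/Z(Q)$ has exponent at most $p^m$, we get $|Q:C_Q(x)Z(Q)|\leq p^{m+mpb}$. Therefore $b\geq k+2m+t$.

Since $I\leq Q_1/Q'$ and $|Q_1:P|\leq p^{k+m}$, there is a subspace $I_1\leq I\cap PQ'/Q'$ of dimension $t$ which meets $DQ'/Q'$ trivially. Let $Q_2$ be the preimage of $I_1$ under $\theta$. For $g,h\in Q_2$, let $f(g)$ and $\beta(g,h)$ be the images of $[x,g]$ and $[[x,g],h]$ in $PQ'/P$. This is an abelian group of order at most $p^m$, which we write additively. As $Q'\leq Z(Q)$, the map $\beta$ is additive in each variable. The identity $[x,gh]=[x,h][x,g]^h$ gives
\[f(gh)=f(g)+f(h)+\beta(g,h).\]
It is enough to find $g\in Q_2\setminus Q_1$ with $f(g)=0$.

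If $m=1$, choose $g_1,g_2,g_3\in Q_2$ which map to a basis of $I_1$. For $0\leq a_i<p$,
\[f(g_1^{a_1}g_2^{a_2}g_3^{a_3})=\sum_ia_if(g_i)+\sum_i\binom{a_i}{2}\beta(g_i,g_i)+\sum_{i<j}a_ia_j\beta(g_i,g_j).\]
The middle sum vanishes when $p=2$. So for every $p$ this is a polynomial over $GF(p)$ of degree at most $2$ in three variables, with no constant term. It has a nontrivial zero by Chevalley's Theorem.

If $m>1$, choose successively $g_1,\dots,g_{p^m}\in Q_2$ with independent images in $I_1$ and with $\beta(g_i,g_j)=0$ for $i<j$. This is possible because the equations on $g_j$ define a subgroup of index at most $p^{m(j-1)}$ in $Q_2$, and $t-m(j-1)>j-1$. By the pigeonhole principle, there are $i\leq j$ with $f(g_i\cdots g_j)=f(g_i)+\dots+f(g_j)=0$.
\end{proof}

\begin{prop}\label{stable}
Suppose that $j\geq k$ and $Y_j(S)=Y_{j+k+\Delta}(S)$. Then $\Omega_1(Y_j(S))\trianglelefteq\FF$.
\end{prop}

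\begin{proof}
Put $Y=Y_j(S)$, an abelian subgroup of $Q'$. Call $x\in S$ \emph{good} if $|Q:C_Q(x)Z(Q)|\leq p^\Delta$. Every $x\in Q$ is good, as then $|Q:C_Q(x)|\leq p^m$.

Let $x$ be good and let $H=C_Q(x)$. If $H_1$ has index at most $p^j$ in $H$, then $H_1Z(Q)$ has index at most $p^{j+k+\Delta}$ in $S$, so $Y\leq(H_1Z(Q))'=H_1'$. Hence $Y\leq Y_j(H)\leq C_S(x)$. For each $\phi\in\Hom_\FF(C_S(x),S)$ we now have $Y\phi\leq Y_j(H\phi)\leq Y$, so $Y\phi=Y$.

Let $y\in Y$ have order $p$, and choose an $\FF$-conjugate $y^*$ of $y$ with $\langle y^*\rangle$ fully $\FF$-normalized. For each $\FF$-conjugate $x$ of $y$, there is $\phi_x\in\Hom_\FF(C_S(x),S)$ with $x\phi_x=y^*$. As $y$ is good, $y^*\in Y$. It follows that every good $\FF$-conjugate of $y$ lies in $Y$. In particular, every $\FF$-conjugate of $y$ in $Q$ lies in $Y$.

Suppose that some $\FF$-conjugate $x$ of $y$ is not good. Apply Lemma \ref{commutator} with
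\[P=\{u\in C_Q(x)\mid u\phi_x\in Q\}\quad\text{and}\quad D=\{u\in P\mid u\phi_x\in Y\}\]
to obtain $u=[x,g]\in P\setminus D$. Then $x^g=xu\in C_S(x)$, and $(x^g)\phi_x=y^*(u\phi_x)$ is an $\FF$-conjugate of $y$ in $Q$. So it lies in $Y$, which gives $u\in D$, a contradiction. Hence $\Omega_1(Y)$ is strongly closed, and Lemma \ref{basic}~(3) applies.
\end{proof}

We can now prove the remaining results of the introduction.

\begin{proof}[Proof of Theorem \ref{extraspecial}]
Here $m=1$ and $\Delta=1+p(k+4)$, so $n>2k+\Delta$. Let $H$ have index at most $p^{2k+\Delta}$ in $S$. The image of $H\cap Q$ in the nondegenerate symplectic space $Q/Z(Q)$ has dimension greater than $n$, so it is not totally isotropic. Hence $Q'\leq H'$. Thus $Y_k(S)=Y_{2k+\Delta}(S)=Q'$, and Proposition \ref{stable} gives $Q'\trianglelefteq\FF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{commuting}]
By a theorem of P.~M.~Neumann \cite{Neu}, there is $Q\trianglelefteq S$ with $|S:Q|$ and $|Q'|$ bounded in terms of $\varepsilon$. Replacing $Q$ by $C_Q(Q')$, we obtain the hypotheses of this section with $k$ and $m$ bounded in terms of $\varepsilon$.

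The groups $Y_{k+i(k+\Delta)}(S)$, for $0\leq i\leq m+1$, form a descending chain in $Q'$, so two consecutive ones are equal. As $O_p(\FF)=1$, Proposition \ref{stable} shows that $Y_j(S)=1$ for some $j\leq k+m(k+\Delta)$. Hence there are subgroups $H_1,\dots,H_m$ of index at most $p^j$ in $S$ with $Q'\cap H_1'\cap\dots\cap H_m'=1$. Then $Q\cap H_1\cap\dots\cap H_m$ is abelian and has index at most $p^{k+mj}$ in $S$. Now apply Theorem \ref{mainthm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
It is enough to bound $|S|$. In case (1) this is done by Theorem \ref{extraspecial}. In case (2), Theorem \ref{mainthm} bounds $\rk(S)$. By a theorem of Lynd and Park \cite{LyP}, the condition $O_p(\FF)=1$ bounds the exponent of $S$ in terms of $p$ and $c$. So each factor of the lower central series of $S$ has bounded order, and there are at most $c$ of them.
\end{proof}

\end{document}
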